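\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,xcolor,hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb K}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
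\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\widetilde H}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Pw}{\mathsf P}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Depth and Cohen--Macaulayness of ASM Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an alternating sign matrix, and let $\Psi(A)$ be the set of permutations above $A$ in Bruhat order. We prove that the ASM variety $X_A$ is Cohen--Macaulay if and only if $\Psi(A)$ is a Cohen--Macaulay poset. More generally, we express the depth and the regularity of $X_A$ in terms of the topology of $\Psi(A)$. Our main tool is a description of the homotopy type of an arbitrary union of Knutson--Miller subword complexes on a fixed word. As a first application, we bound the projective dimension of $X_A$ by the length of the longest chain below $A$ in the ASM weak order; the graded case of this bound is a recent theorem of Defant. As a second, we prove a conjecture of Axelrod-Freed, Hao, Kendall, Klein, and Luo about direct sums. Finally, we show that the depth of an ASM variety can depend on the characteristic of the field, and we determine exactly which patterns of dependence occur.
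\end{abstract}

\maketitle

\section{Introduction}

\subsection{Order Filters}
Fix a field $\KK$. The \dfn{order complex} $\OO(P)$ of a finite poset $P$ is the simplicial complex of chains in $P$. Topological terms applied to $P$ refer to $\OO(P)$, and $\HH_j$ denotes reduced homology with coefficients in $\KK$. We regard $\OO(\varnothing)=\{\varnothing\}$ as a sphere of dimension $-1$. The poset $P$ is \dfn{Cohen--Macaulay} over $\KK$ if the Stanley--Reisner ring $\KK[\OO(P)]$ is Cohen--Macaulay.

Let $(W,S)$ be a Coxeter system with identity $e$, length function $\ell$, and Bruhat order $\leq$. An \dfn{order filter} of $W$ is an upward-closed subset, such as $\iota(w)=\{v\in W:v\geq w\}$. Given an order filter $F$ and an element $w\in F$, we write $F_{<w}=\{v\in F:v<w\}$. Our formulas are indexed by the set
\[\BB(F)=\{(i,w)\in\mathbb Z_{\geq 0}\times F:\HH_{i-1}(F_{<w})\neq 0\}.\]
For instance, $(0,w)\in\BB(F)$ exactly when $w$ is a minimal element of $F$.

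\subsection{ASM Varieties}
Let $\ASM_n$ be the set of $n\times n$ \dfn{alternating sign matrices}: those in which the nonzero entries of every row and every column read $1,-1,1,\ldots,-1,1$. We identify $w\in S_n$ with the matrix having $1$'s in the positions $(i,w(i))$. For $A\in\ASM_n$, let $\rk_A(i,j)$ be the sum of the entries lying in the first $i$ rows and the first $j$ columns. Declaring $A\leq B$ when $\rk_A\geq\rk_B$ pointwise extends the Bruhat order to a lattice structure on $\ASM_n$ \cite{LS}. We put
\[\Psi(A)=\{w\in S_n:A\leq w\}.\]

Let $Z=(z_{i,j})$ be a generic $n\times n$ matrix, and let $\RR_n=\KK[Z]$. Write $Z_{[i],[j]}$ for the northwest $i\times j$ submatrix of $Z$ and $I_k(\cdot)$ for an ideal of $k$-minors. The \dfn{ASM variety} $X_A$ is cut out by the \dfn{ASM ideal}
\[I_A=\sum_{i,j\in[n]}I_{\rk_A(i,j)+1}(Z_{[i],[j]}).\]
For $w\in S_n$, Fulton showed that $I_w$ is prime and that $\RR_n/I_w$ is Cohen--Macaulay of codimension $\ell(w)$ \cite{Fulton}. To an order filter $F$ of $S_n$ we attach the ideal $I_F=\bigcap_{w\in F}I_w$, with $I_\varnothing=\RR_n$. Weigandt proved that $I_A=I_{\Psi(A)}$ \cite[Proposition~5.4]{Wei17}. We abbreviate the projective dimension $\pd_{\RR_n}(\RR_n/I_A)$ to $\pd(A)$. Thus, $X_A$ has depth $n^2-\pd(A)$, and it is Cohen--Macaulay precisely when $\pd(A)=\codim X_A$.

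Settling a conjecture of Escobar, Klein, and Weigandt \cite{EKW}, Defant proved that the varieties in a lower interval of the ASM weak order are \emph{all} Cohen--Macaulay if and only if the interval is graded \cite[Theorem~1.3]{Defant}. He left open the problem of characterizing the individual Cohen--Macaulay ASM varieties. Our first theorem gives such a characterization.

\begin{theorem}\label{thm:CM}
Let $F=\Psi(A)$ for some $A\in\ASM_n$, or more generally let $F$ be any nonempty order filter of $S_n$. Then
\[\pd(\RR_n/I_F)=\max_{(i,w)\in\BB(F)}\big(\ell(w)-i\big)\quad\text{and}\quad \reg(\RR_n/I_F)=\max_{(i,w)\in\BB(F)}\big(\reg(\RR_n/I_w)+i\big).\]
Moreover, if $c$ is the smallest length of an element of $F$, then the following are equivalent:
\begin{enumerate}[(i)]
\item The ring $\RR_n/I_F$ is Cohen--Macaulay.
\item We have $\HH_j(F_{<w})=0$ whenever $w\in F$ and $j<\ell(w)-c-1$.
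\item The poset $F$ is Cohen--Macaulay over $\KK$.
\end{enumerate}
\end{theorem}

The numbers $\reg(\RR_n/I_w)$ were computed combinatorially by Pechenik, Speyer, and Weigandt \cite{PSW}.

\cref{thm:CM} is an analogue of the formulas of Hochster and Reisner. Abstract results of this kind, for sheaves of Cohen--Macaulay rings on a poset, are due to Yuzvinsky \cite{Yuzvinsky} and to Brun, Bruns, and R\"omer \cite{BBR}. One could also derive \cref{thm:CM} from \cite[Theorem~1.1]{BBR} and \cref{lem:ideals} below. We use subword complexes instead because the applications in the next two subsections rest on them. For unions of Schubert varieties, a sufficient condition in terms of Bruhat order goes back to G\"ortz \cite[Proposition~4.24]{Gortz}; see \cite{HSY} for a recent application.

\begin{example}
The matrix
\[A=\begin{pmatrix}0&1&0&0\\0&0&0&1\\1&-1&1&0\\0&1&0&0\end{pmatrix}\]
appears in \cite[Section~3.2]{AFHKKL}. The poset $\Psi(A)$ consists of its maximum $4321$ together with the zigzag $4312>3412<3421>2431<4231$. Its order complex is a cone over a path, so $X_A$ is Cohen--Macaulay. Defant's theorem does not apply to $A$. Indeed, in the notation of the next subsection, $\Psi(\tau_{s_3}(A))$ has the minimal elements $2341$ and $3412$, whose lengths differ.
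\end{example}

\subsection{The ASM Weak Order}
For a simple reflection $s$ and an order filter $F$, let $\tau_s(F)$ be the order filter generated by the elements $\min\{w,sw\}$ with $w\in F$. If $A\in\ASM_n$, then $\tau_s(\Psi(A))=\Psi(\tau_s(A))$ for a unique $\tau_s(A)\in\ASM_n$ \cite[Theorem~1.1]{Defant}. Let $\Des(A)$ be the set of $s$ with $\tau_s(A)\neq A$. The relations $\tau_s(A)\leq_{\mathsf L}A$ generate the left version of the \dfn{ASM weak order} of Hamaker and Reiner \cite{HR}.

\begin{theorem}\label{thm:weak}
If $A\in\ASM_n$ is not the identity matrix, then
\[\max_{s\in\Des(A)}\pd(\tau_s(A))\leq\pd(A)\leq 1+\max_{s\in\Des(A)}\pd(\tau_s(A)).\]
Consequently, $\pd(A)$ is at most the length of the longest chain in the interval $[e,A]_{\mathsf L}$.
\end{theorem}

The codimension of $X_A$ is the length of the shortest maximal chain in $[e,A]_{\mathsf L}$ \cite{EKW}. Hence, $\dim X_A-\depth X_A$ is at most the difference between the lengths of the longest and the shortest maximal chains. When this difference is $0$, we recover Defant's theorem.

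\subsection{Direct Sums}
Let $A\oplus B$ be the block-diagonal matrix with blocks $A$ and $B$. Axelrod-Freed, Hao, Kendall, Klein, and Luo conjectured that $X_A$ is Cohen--Macaulay if and only if $X_{1\oplus A}$ is \cite[Conjecture~3.15]{AFHKKL}. They proved that $X_A$ and $X_B$ are Cohen--Macaulay whenever $X_{A\oplus B}$ is \cite[Theorem~3.19]{AFHKKL}. The next result contains their conjecture.

\begin{theorem}\label{thm:sum}
For all alternating sign matrices $A$ and $B$, we have $\pd(A\oplus B)=\pd(A)+\pd(B)$. The variety $X_{A\oplus B}$ is Cohen--Macaulay if and only if both $X_A$ and $X_B$ are.
\end{theorem}

\subsection{Dependence on the Characteristic}
The filters $\Psi(A)$ are quite special, so one might hope to replace the homology in \cref{thm:CM} by a combinatorial statistic of $A$ that does not involve $\KK$. For the depth, this is impossible.

\begin{theorem}\label{thm:char}
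Let $d$ be a finitely supported function from the set of primes to $\mathbb Z_{\geq 0}$. There is an alternating sign matrix $A$ such that, for every prime $p$, the depth of $X_A$ in characteristic $p$ is exactly $d(p)$ less than its depth in characteristic $0$. Conversely, the depth of every ASM variety depends on the field in this manner for some such function $d$.
\end{theorem}

We deduce this from a construction that transfers the projective dimension of any bipartite edge ideal to an ASM ideal (\cref{thm:graph}). The varieties that we construct are not Cohen--Macaulay over any field. We do not know whether the Cohen--Macaulay property of $X_A$ can itself depend on the field. By \cref{thm:CM}, this is now a question about the poset $\Psi(A)$ alone.

\subsection{Subword Complexes}
Return to an arbitrary Coxeter system $(W,S)$, and let $\Q$ be a finite word over $S$ with set of positions $V$. Its \dfn{Demazure product} $\delta(\Q)$ is the element of $W$ such that $\Q$ contains a reduced word for $v$ if and only if $v\leq\delta(\Q)$ \cite[Lemma~3.4]{KM04}. For $D\subseteq V$, let $\Q\setminus D$ be the word obtained by erasing the positions in $D$. For an order filter $F$, put
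\[\Delta(\Q,F)=\{D\subseteq V:\delta(\Q\setminus D)\in F\}.\]
The complexes $\Delta(\Q,w):=\Delta(\Q,\iota(w))$ are the \dfn{subword complexes} of Knutson and Miller \cite{KM04,KM05}, and $\Delta(\Q,F)$ is their union over $w\in F$. Such unions were considered in \cite{Jahn,Defant}.

\begin{theorem}\label{thm:homotopy}
Let $F$ be an order filter of $W$, and let $\Q$ be a word whose Demazure product $w$ lies in $F$. Then $\Delta(\Q,F)$ is homotopy equivalent to the $(|\Q|-\ell(w))$-fold suspension of $\OO(F_{<w})$.
\end{theorem}

When $\Q$ is reduced, our proof is the argument that Armstrong and Hersh used to study open Bruhat intervals \cite{AH}.

\subsection{Outline}
We prove \cref{thm:homotopy} in \cref{sec:subword} and pass to ASM varieties in \cref{sec:CM}, which contains the proof of \cref{thm:CM}. \cref{sec:weak,sec:sum} establish \cref{thm:weak,thm:sum}. The construction behind \cref{thm:char} occupies \cref{sec:char}.

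\section{Subword Complexes}\label{sec:subword}

Let $\Delta$ be a simplicial complex on a finite ground set $V$; elements of $V$ need not be vertices. We write $\lk_D(\Delta)$ for the link of a face $D$ and $\del_x(\Delta)$ for the subcomplex of faces avoiding $x$. The Stanley--Reisner ring $\KK[\Delta]=\KK[V]/I_\Delta$ is viewed as a module over the polynomial ring $\KK[V]$. If $\Delta$ has at least one face, then Hochster's formula for local cohomology \cite[Theorem~5.3.8]{BH} gives
\begin{equation}\label{eq:Hochster}
\pd\KK[\Delta]=\max\big(|V\setminus D|-j\big)\quad\text{and}\quad\reg\KK[\Delta]=\max j,
\end{equation}
where both maxima range over the pairs $(j,D)$ with $D\in\Delta$ and $\HH_{j-1}(\lk_D(\Delta))\neq 0$.

We need two more known results. Quillen's fiber lemma \cite[Theorem~10.5]{Bjorner} says that an order-preserving map $\varphi\colon P\to P'$ of finite posets is a homotopy equivalence if $\varphi^{-1}(P'_{\leq y})$ is contractible for every $y\in P'$. Knutson and Miller proved that $\Delta(\Q,v)$ is a sphere if $v=\delta(\Q)$ and a ball if $v<\delta(\Q)$ \cite[Theorem~3.7 \& Corollary~3.8]{KM04}.

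\begin{lemma}\label{lem:cover}
Let $E$ be a finite poset, and let $\Delta$ be a union of contractible subcomplexes $\Delta_v$ indexed by $v\in E$. Suppose that for each nonempty face $D\in\Delta$, there is an element $\varphi(D)\in E$ such that $D\in\Delta_v$ if and only if $v\leq\varphi(D)$. Then $\Delta\simeq\OO(E)$.
\end{lemma}

\begin{proof}
If $\varnothing\neq D'\subseteq D$, then $D'\in\Delta_{\varphi(D)}$, so $\varphi(D)\leq\varphi(D')$. Thus, $\varphi$ is an order-preserving map from the poset of nonempty faces of $\Delta$ to the dual of $E$. The fiber $\varphi^{-1}(E_{\geq v})$ is the poset of nonempty faces of $\Delta_v$, so Quillen's lemma applies.
\end{proof}

\begin{proof}[Proof of \cref{thm:homotopy}]
We use induction on $|\Q|-\ell(w)$. Put $\varphi(D)=\delta(\Q\setminus D)$.

Suppose first that $\Q$ is reduced. Then $\varphi(D)<w$ for every nonempty $D$. If $F_{<w}$ is empty, then both complexes in the theorem equal $\{\varnothing\}$. Otherwise, $\Delta(\Q,F)$ is the union of the balls $\Delta(\Q,v)$ with $v\in F_{<w}$, and we conclude by \cref{lem:cover}.

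Now suppose that $\Q$ is not reduced. Choose a position $x$ outside of some subword of $\Q$ that is a reduced word for $w$. The word $\Q'=\Q\setminus\{x\}$ satisfies $\delta(\Q')=w$. We claim that $\del_x(\Delta(\Q,v))$ is contractible for every $v\leq w$. If $v=w$, then we are deleting a vertex from a sphere. The result is a deformation retract of a punctured sphere, so it is contractible. If $v<w$, then the ball $\Delta(\Q,v)$ is obtained from $\del_x(\Delta(\Q,v))$ by attaching a cone along the ball $\Delta(\Q',v)$. Attaching a cone along a contractible subcomplex preserves the homotopy type, so the claim follows.

Apply \cref{lem:cover} to the complexes $\del_x(\Delta(\Q,v))$ with $v\in F$ and $v\leq w$. The indexing poset has a maximum, so $\del_x(\Delta(\Q,F))$ is contractible. Since $\Delta(\Q,F)$ arises from this deletion by attaching a cone along $\lk_{\{x\}}(\Delta(\Q,F))=\Delta(\Q',F)$, it is homotopy equivalent to the suspension of $\Delta(\Q',F)$. This completes the induction.
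\end{proof}

\begin{corollary}\label{cor:pd}
Let $F$ be an order filter of $W$, and let $\Q$ be a word with $\delta(\Q)\in F$. Then
\[\pd\KK[\Delta(\Q,F)]=\max\big(\ell(w)-i\big)\quad\text{and}\quad\reg\KK[\Delta(\Q,F)]=\max\big(\reg\KK[\Delta(\Q,w)]+i\big),\]
where the maxima range over the pairs $(i,w)\in\BB(F)$ with $w\leq\delta(\Q)$.
\end{corollary}

\begin{proof}
Let $D$ be a face, and put $\Pw=\Q\setminus D$ and $w=\delta(\Pw)$. The elements $w$ arising in this way are exactly those elements of $F$ with $w\leq\delta(\Q)$. The link of $D$ is $\Delta(\Pw,F)$. By \cref{thm:homotopy}, its reduced homology in degree $j-1$ is nonzero if and only if $(i,w)\in\BB(F)$, where $j=i+|\Pw|-\ell(w)$. Since $|V\setminus D|-j=\ell(w)-i$, the first formula follows from \eqref{eq:Hochster}.

Similarly, the regularity is the maximum of $i+\mu(w)-\ell(w)$, where $\mu(w)$ is the largest length of a subword of $\Q$ with Demazure product $w$. For $v>w$, the poset $\iota(w)_{<v}$ has a minimum, so $\BB(\iota(w))=\{(0,w)\}$. The case $F=\iota(w)$ therefore shows that $\mu(w)-\ell(w)=\reg\KK[\Delta(\Q,w)]$.
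\end{proof}

\section{Cohen--Macaulay ASM Varieties}\label{sec:CM}

Let $w_\circ$ be the long element of $S_n$, and let
\[\Q_n=(s_{n-1}\cdots s_2s_1)(s_{n-1}\cdots s_2)\cdots(s_{n-1}),\]
which is a reduced word for $w_\circ$. We match the letter $s_{i+j-1}$ in the $i$-th factor with the variable $z_{i,j}$, and we let $J_F\subseteq\RR_n$ be the ideal generated by $I_{\Delta(\Q_n,F)}$. Fix a term order that selects the antidiagonal term of each minor of $Z$. Knutson and Miller proved that $\init(I_w)=J_{\iota(w)}$ for all $w\in S_n$ \cite[Theorem~B]{KM05}. The extension to arbitrary filters is contained in work of Knutson \cite{Knutson}; we include a short proof.

\begin{lemma}\label{lem:ideals}
For all order filters $F$ and $F'$ of $S_n$, we have $\init(I_F)=J_F$ and $I_F+I_{F'}=I_{F\cap F'}$.
\end{lemma}

\begin{proof}
The definition of $\Delta(\Q_n,F)$ gives $J_{F\cup F'}=J_F\cap J_{F'}$ and $J_{F\cap F'}=J_F+J_{F'}$. Call $F$ \emph{good} if $\init(I_F)=J_F$, and suppose that $F$, $F'$, and $F\cap F'$ are good. We have $I_F+I_{F'}\subseteq I_{F\cap F'}$ and
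\[\init(I_F+I_{F'})\supseteq J_F+J_{F'}=\init(I_{F\cap F'}),\]
so $I_F+I_{F'}=I_{F\cap F'}$. It follows that $I_F\cap I_{F'}$ and $J_F\cap J_{F'}$ have the same Hilbert series. Because $\init(I_F\cap I_{F'})\subseteq J_F\cap J_{F'}$, the filter $F\cup F'$ is good.

The empty filter and the filters $\iota(w)$ are good. Any other filter $F$ is the union of the two smaller filters $\iota(v)$ and $F\setminus\{v\}$, where $v$ is minimal in $F$. By induction on $|F|$, all filters are good, and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:ranks}
Let $L$ be a finite set of triples $(i,j,k)$ with $i,j\in[n]$ and $k\geq\max\{0,i+j-n\}$. Let $F$ be the set of $v\in S_n$ such that $\rk_v(i,j)\leq k$ for all $(i,j,k)\in L$. Then $F=\Psi(A)$ for some $A\in\ASM_n$, and $I_F=\sum_{(i,j,k)\in L}I_{k+1}(Z_{[i],[j]})$.
\end{lemma}

\begin{proof}
Triples with $k\geq\min\{i,j\}$ have no effect. For each remaining triple, there is a bigrassmannian permutation $b$ such that $\iota(b)=\{v:\rk_v(i,j)\leq k\}$ and $I_b=I_{k+1}(Z_{[i],[j]})$ \cite[Section~2]{EKW}. Let $A$ be the join of these permutations, and apply \cref{lem:ideals}.
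\end{proof}

\begin{proof}[Proof of \cref{thm:CM}]
Conca and Varbaro proved that passing from a homogeneous ideal to a squarefree initial ideal changes neither the depth nor the regularity of the quotient \cite[Corollary~2.7]{CV}. By \cref{lem:ideals}, the rings $\RR_n/I_F$ and $\KK[\Delta(\Q_n,F)]$ thus have the same projective dimension and regularity. The same holds with $\iota(w)$ in place of $F$. As $\delta(\Q_n)=w_\circ$, the two formulas follow from \cref{cor:pd}. The ideal $I_F$ has codimension $c$, so the first formula shows that (i) and (ii) are equivalent.

A finite poset is Cohen--Macaulay if and only if, after a new minimum and a new maximum are adjoined, every open interval has vanishing reduced homology below its dimension \cite[Section~11]{Bjorner}. In our case, an open interval ending at the new maximum is empty or is a cone with apex $w_\circ$. An open interval between two elements of $F$ is an open Bruhat interval, hence a sphere \cite[Theorem~2.7.7]{BB}. The remaining intervals are the posets $F_{<w}$. So (iii) holds if and only if each $F_{<w}$ has vanishing reduced homology below its dimension.

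Each of (ii) and (iii) forces every minimal element $w$ of $F$ to have length $c$. For (ii), this is because $\HH_{-1}(F_{<w})\neq 0$. For (iii), it is because $\OO(F)$ is pure and the Bruhat order is graded by $\ell$. When all minimal elements have length $c$, the dimension of $F_{<w}$ is $\ell(w)-c-1$ for every $w\in F$. Hence, (ii) and (iii) are equivalent.
\end{proof}

Comparing \cref{thm:CM} with \cref{cor:pd}, we see that the word $\Q_n$ plays no special role.

\begin{corollary}\label{cor:word}
Let $A\in\ASM_n$, and let $\Q$ be a word with $\delta(\Q)\in\Psi(A)$. Then $\pd\KK[\Delta(\Q,\Psi(A))]\leq\pd(A)$. If $\delta(\Q)=w_\circ$, then equality holds, and $\KK[\Delta(\Q,\Psi(A))]$ has the same codimension as $X_A$.
\end{corollary}

\begin{proof}
Only the last claim needs comment. Both codimensions equal the smallest length of an element of $\Psi(A)$.
\end{proof}

\section{Projective Dimension and Weak Order}\label{sec:weak}

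Let $\Q=s\Q'$ be a word, and let $x$ denote both its first position and the corresponding variable. For $A\in\ASM_n$ and $\Delta=\Delta(\Q,\Psi(A))$, we have
\begin{equation}\label{eq:del}
\lk_{\{x\}}(\Delta)=\Delta(\Q',\Psi(A))\quad\text{and}\quad\del_x(\Delta)=\Delta(\Q',\Psi(\tau_s(A))).
\end{equation}
The first identity is clear, and the second is \cite[Lemma~3.1]{Defant}. If $x$ is not a vertex of $\Delta$, then the link has no faces, and its Stanley--Reisner ring is $0$. The induction below is modeled on the proof of \cite[Theorem~1.4]{Defant}.

\begin{proof}[Proof of \cref{thm:weak}]
Since $A$ is not the identity, $e\notin\Psi(A)$. If $w$ is minimal in $\Psi(A)$ and $sw<w$, then $s\in\Des(A)$, so $\Des(A)$ is nonempty. Let $h=\max_{s\in\Des(A)}\pd(\tau_s(A))$.

For the lower bound, take $\Q'=\Q_n$ in \eqref{eq:del}. By Hochster's formula for Betti numbers \cite[Theorem~5.5.1]{BH}, restricting a complex to a subset of its ground set cannot increase the projective dimension. \cref{cor:word} then gives $\pd(\tau_s(A))\leq\pd(A)$.

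For the upper bound, we show by induction on $|\Q|$ that $\pd\KK[\Delta]\leq h+1$ whenever $\delta(\Q)\in\Psi(A)$. Such a word is nonempty, so we can write $\Q=s\Q'$. If $s\notin\Des(A)$, then \eqref{eq:del} shows that $\Delta$ is a cone over $\Delta(\Q',\Psi(A))$, and we are done by induction. If $s\in\Des(A)$, then consider the exact sequence
\[0\longrightarrow\KK[\lk_{\{x\}}(\Delta)][x]\xrightarrow{\ \cdot x\ }\KK[\Delta]\longrightarrow\KK[\del_x(\Delta)]\longrightarrow 0.\]
By induction, the first module is $0$ or has projective dimension at most $h+1$. By \cref{cor:word}, the last module has projective dimension at most $h$ over the polynomial ring without $x$, and hence at most $h+1$ over the full polynomial ring. Thus, $\pd\KK[\Delta]\leq h+1$. Taking $\Q=\Q_n$ yields $\pd(A)\leq h+1$.

The statement about chains follows by induction on the weak order, starting from $\pd(e)=0$.
\end{proof}

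\section{Direct Sums}\label{sec:sum}

\begin{proof}[Proof of \cref{thm:sum}]
Let $A\in\ASM_m$ and $B\in\ASM_n$. Let $U_A=\{u\in S_m:u\leq A\}$, and define $U_B\subseteq S_n$ likewise. Every alternating sign matrix is the join of the permutations below it, and joins correspond to pointwise minima of rank functions \cite{LS}, \cite[Section~2]{EKW}. Hence, $\rk_A=\min_{u\in U_A}\rk_u$ and $\rk_B=\min_{v\in U_B}\rk_v$. Each value of $\rk_{A\oplus B}$ is the sum of a value of $\rk_A$ and a value of $\rk_B$, taken at positions that do not depend on $A$ or $B$. So $\rk_{A\oplus B}$ is the pointwise minimum of the functions $\rk_{u\oplus v}$, and
\[\Psi(A\oplus B)=\{w\in S_{m+n}:w\geq u\oplus v\text{ for all }u\in U_A\text{ and }v\in U_B\}.\]

For a word $\Pw$, let $\Pw'$ be the subword formed by the letters $s_1,\ldots,s_{m-1}$. Let $\Pw''$ be the subword formed by the letters $s_{m+1},\ldots,s_{m+n-1}$, with all indices lowered by $m$. The reduced words for $u\oplus v$ are the shuffles of a reduced word for $u$ with a shifted reduced word for $v$. Therefore, $\delta(\Pw)\in\Psi(A\oplus B)$ if and only if $\delta(\Pw')\in\Psi(A)$ and $\delta(\Pw'')\in\Psi(B)$.

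Now take $\Q=\Q_{m+n}$. By the previous paragraph, $\KK[\Delta(\Q,\Psi(A\oplus B))]$ is a polynomial extension of
\[\KK[\Delta(\Q',\Psi(A))]\otimes_{\KK}\KK[\Delta(\Q'',\Psi(B))].\]
Projective dimension and codimension are additive for such tensor products. Since $\Q$ contains a reduced word for every permutation, $\delta(\Q')$ and $\delta(\Q'')$ are the long elements of $S_m$ and $S_n$. By \cref{cor:word},
\[\pd(A\oplus B)=\pd(A)+\pd(B)\quad\text{and}\quad\codim X_{A\oplus B}=\codim X_A+\codim X_B.\]
The projective dimension is always at least the codimension, so the second assertion follows.
\end{proof}

\section{Dependence on the Characteristic}\label{sec:char}

For a finite graph $G$, let $\Ind(G)$ be the complex of independent sets. Its Stanley--Reisner ideal is the edge ideal of $G$. Most of this section is devoted to the following result.

\begin{theorem}\label{thm:graph}
Let $G$ be a finite bipartite graph with at least two edges. There are an alternating sign matrix $A$ and an integer $C$ such that $\pd(A)=C+\pd\KK[\Ind(G)]$ for every field $\KK$.
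\end{theorem}

The proof has two steps. We first encode the edges of $G$ by rank conditions. The resulting filter reproduces the vertex covers of $G$ outside of a certain subfilter $\partial$, but we have no control over it inside $\partial$. We then enlarge the matrix so that $\partial$ does not affect the projective dimension.

\subsection{Encoding a Graph}
Let $G$ have vertex set $V=\{\alpha_1,\ldots,\alpha_a\}\sqcup\{\beta_1,\ldots,\beta_b\}$, where every edge has the form $\alpha_k\beta_l$. Put
\[r=a+1,\qquad r'=b+1,\qquad m=r'+2r,\qquad m'=r+2r',\qquad n=2r+2r'.\]
For $v\in S_n$, define a function on $\Omega=\{0,\ldots,2r\}\times\{0,\ldots,2r'\}$ by
\[f_v(i,j)=\rk_v(r'+i,r+j).\]
Let $u\in S_n$ be the permutation whose matrix has its $1$'s in the positions
\[(r'+2k,\,k),\ (r'+2k-1,\,m'+k)\ \text{ for }k\in[r]\qquad\text{and}\qquad(l,\,r+2l),\ (m+l,\,r+2l-1)\ \text{ for }l\in[r'].\]
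Then $f_u(i,j)=\lfloor i/2\rfloor+\lfloor j/2\rfloor$.

Let $V^+=V\sqcup\{\gamma,\gamma'\}$. To each $x\in V^+$ we assign a swap and a subset $\Omega_x\subseteq\Omega$ as follows.
\[\begin{array}{c|l|l}
x&\text{swap}&\Omega_x\\ \hline
\alpha_k&\text{rows }r'+2k\text{ and }r'+2k+1&\{(i,j)\in\Omega:i=2k\}\\
\beta_l&\text{columns }r+2l\text{ and }r+2l+1&\{(i,j)\in\Omega:j=2l\}\\
\gamma&\text{rows }m\text{ and }m+1&\{(2r,0)\}\\
\gamma'&\text{rows }r'\text{ and }r'+1&\{(0,2r')\}
\end{array}\]
For $Y\subseteq V^+$, let $w_Y$ be obtained from $u$ by performing the swaps assigned to the elements of $Y$.

\begin{lemma}\label{lem:wY}
We have $\ell(w_Y)=\ell(u)+|Y|$ and $f_{w_Y}=f_u-\sum_{x\in Y}\mathbf 1_{\Omega_x}$. A permutation $v$ satisfies $v\geq w_Y$ if and only if $f_v\leq f_{w_Y}$. Moreover, $w_Y\leq w_{Y'}$ if and only if $Y\subseteq Y'$.
\end{lemma}

\begin{proof}
The four kinds of swaps move the following pairs of $1$'s of $u$:
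\begin{align*}
\alpha_k&\colon\ (r'+2k,k),\ (r'+2k+1,m'+k+1); & \gamma&\colon\ (m,r),\ (m+1,r+1);\\
\beta_l&\colon\ (l,r+2l),\ (m+l+1,r+2l+1); & \gamma'&\colon\ (r',m'),\ (r'+1,m'+1).
\end{align*}
These pairs are disjoint. In each pair $(i_1,j_1),(i_2,j_2)$, we have $i_1<i_2$ and $j_1<j_2$, and the swap exchanges adjacent rows or adjacent columns. It therefore creates one inversion and lowers the rank function by $1$ at the positions $(i,j)$ with $i_1\leq i<i_2$ and $j_1\leq j<j_2$. This proves the two formulas.

By inspection, $w_Y$ is increasing on $\{1,\ldots,r'\}$ and on $\{m+1,\ldots,n\}$, while $w_Y^{-1}$ is increasing on $\{1,\ldots,r\}$ and on $\{m'+1,\ldots,n\}$. If $(i,j)$ lies in Fulton's essential set of $w_Y$, then $i$ is a descent of $w_Y$ and $j$ is a descent of $w_Y^{-1}$, so $r'\leq i\leq m$ and $r\leq j\leq m'$. The rank inequalities on the essential set imply all of the others \cite[Lemma~3.10]{Fulton}, which proves the second assertion. The last one follows because each $\Omega_x$ has a point lying in none of the other sets.
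\end{proof}

Consider the order filters
\begin{gather*}
F_0=\{v\geq u:f_v(2k,2l)<k+l\text{ for every edge }\alpha_k\beta_l\},\\
H=\{v\in S_n:f_v(2r,0)<r\},\qquad H'=\{v\in S_n:f_v(0,2r')<r'\},\\
\partial=\iota(u)\cap(H\cup H')=\iota(w_{\{\gamma\}})\cup\iota(w_{\{\gamma'\}}),\qquad F_1=F_0\cup\partial.
\end{gather*}

\begin{lemma}\label{lem:open}
Let $v\in\iota(u)\setminus\partial$, and put $Y(v)=\{\alpha_k:f_v(2k,0)<k\}\cup\{\beta_l:f_v(0,2l)<l\}$. For $Y\subseteq V^+$, we have $w_Y\leq v$ if and only if $Y\subseteq Y(v)$. Also, $v\in F_0$ if and only if $Y(v)$ is a vertex cover of $G$.
\end{lemma}

\begin{proof}
We have $f_v\leq f_u$, $f_v(0,0)=0$, $f_v(2r,0)=r$, and $f_v(0,2r')=r'$. The number of $1$'s of $v$ in rows $r'+1,\ldots,m$ and columns $r+1,\ldots,m'$ is therefore $f_v(2r,2r')-r-r'\leq 0$. Since this block contains no $1$'s,
\[f_v(i,j)=f_v(i,0)+f_v(0,j)\quad\text{for all }(i,j)\in\Omega.\]
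Here $f_v(i,0)\leq\lfloor i/2\rfloor$ and $f_v(0,j)\leq\lfloor j/2\rfloor$. Both claims now follow from \cref{lem:wY} and the definition of $F_0$.
\end{proof}

Let $\CC$ be the collection of sets $Y\subseteq V^+$ that contain $\gamma$, contain $\gamma'$, or are vertex covers of $G$, ordered by inclusion. By \cref{lem:wY,lem:open}, we have $w_Y\in F_1$ if and only if $Y\in\CC$.

\begin{lemma}\label{lem:contractible}
For every $v\in F_1$, the poset $\CC_v=\{Y\in\CC:w_Y\leq v\}$ is contractible.
\end{lemma}

\begin{proof}
If $v\notin\partial$, then $Y(v)$ is the maximum of $\CC_v$ by \cref{lem:open}. Suppose that $v\in\partial$, and assume that $v\in H$; the case $v\in H'$ is the same with $\gamma'$ in place of $\gamma$. Then $\{\gamma\}\in\CC_v$. The functions $f_{w_Y}$ and $f_{w_{Y\cup\{\gamma\}}}$ can differ only at $(2r,0)$, where the latter equals $r-1\geq f_v(2r,0)$. Thus, $Y\mapsto Y\cup\{\gamma\}$ maps $\CC_v$ to itself. Comparable order-preserving maps are homotopic, so the relations $Y\subseteq Y\cup\{\gamma\}\supseteq\{\gamma\}$ contract $\CC_v$ to a point.
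\end{proof}

\begin{proposition}\label{prop:M}
The module $M=I_\partial/I_{F_1}$ has projective dimension $\ell(u)+\pd\KK[\Ind(G)]$.
\end{proposition}

\begin{proof}
Let $w\in F_1$. By \cref{lem:contractible} and Quillen's lemma, the map $Y\mapsto w_Y$ is a homotopy equivalence
\[\{Y\in\CC:w_Y<w\}\longrightarrow(F_1)_{<w}.\]
If $w$ is not of the form $w_Y$, then the source is $\CC_w$, which is contractible. If $w=w_Y$, then the source is dual to the poset of nonempty faces of $\lk_{V^+\setminus Y}(\Gamma)$, where $\Gamma$ is the simplicial complex $\{V^+\setminus Y':Y'\in\CC\}$. Since $\ell(w_Y)=\ell(u)+|Y|$, \cref{thm:CM} and \eqref{eq:Hochster} yield
\[\pd(\RR_n/I_{F_1})=\ell(u)+\pd\KK[\Gamma].\]
The nonfaces of $\Gamma$ are the sets containing $\gamma$, $\gamma'$, and an edge of $G$. So $I_\Gamma$ is the edge ideal of $G$ multiplied by a monomial, and $\pd\KK[\Gamma]=\pd\KK[\Ind(G)]$. This number is at least $2$ because the edge ideal is not principal.

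\cref{lem:wY} shows that $\iota(w_{\{\gamma\}})\cap\iota(w_{\{\gamma'\}})=\iota(w_{\{\gamma,\gamma'\}})$. By \cref{lem:ideals}, there is an exact sequence
\[0\to\RR_n/I_\partial\to\RR_n/I_{w_{\{\gamma\}}}\oplus\RR_n/I_{w_{\{\gamma'\}}}\to\RR_n/I_{w_{\{\gamma,\gamma'\}}}\to 0.\]
The last two terms have projective dimensions $\ell(u)+1$ and $\ell(u)+2$. Hence,
\[\pd(\RR_n/I_\partial)\leq\ell(u)+1<\pd(\RR_n/I_{F_1}).\]
The exact sequence $0\to M\to\RR_n/I_{F_1}\to\RR_n/I_\partial\to 0$ now gives $\pd M=\pd(\RR_n/I_{F_1})$.
\end{proof}

\subsection{Enlarging the Matrix}
Let $\varepsilon(i,j)=1$ if $(i,j)=(2k,2l)$ for an edge $\alpha_k\beta_l$, and let $\varepsilon(i,j)=0$ otherwise. The filter $F_0$ is defined by the inequalities $f_v\leq f_u-\varepsilon$. Put $K_0=I_{F_0}$, $K_1=I_{F_0\cap H}$, and $K_2=I_{F_0\cap H'}$. All three filters contain $w_{V^+}$, so their defining rank conditions satisfy the hypothesis of \cref{lem:ranks}. Thus, $K_0$ is generated by the minors expressing the inequalities $f_v\leq f_u-\varepsilon$, and
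\[K_1=K_0+I_r(Z_{[m],[r]}),\qquad K_2=K_0+I_{r'}(Z_{[r'],[m']}).\]
By \cref{lem:ideals}, we have $K_1\cap K_2=I_{F_0\cap\partial}=K_0+I_\partial$. Consequently,
\begin{equation}\label{eq:M}
(K_1\cap K_2)/K_0\cong I_\partial/(I_\partial\cap K_0)=M.
\end{equation}
The generators of $K_0$, $K_1$, and $K_2$ lie in $R=\KK[Z_{[m],[m']}]$. From now on, we view these ideals and the module \eqref{eq:M} over $R$. This does not change any projective dimensions.

\begin{proof}[Proof of \cref{thm:graph}]
Choose $t>mm'$, and let $N=2t+2n$. By \cref{lem:ranks}, there is a matrix $A\in\ASM_N$ whose ideal $I_A$ is generated by the minors expressing the following rank conditions:
\begin{enumerate}[(a)]
\item $\rk(t,t+m')\leq 0$ and $\rk(t+m,t)\leq 0$;
\item $\rk(t+r'+i,t+r+j)\leq f_u(i,j)-\varepsilon(i,j)$ for all $(i,j)\in\Omega$;
\item $\rk(t+m+1,t+r)\leq r$ and $\rk(t+r',t+m'+1)\leq r'$.
\end{enumerate}
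The conditions in (a) set $t(t+m+m')$ variables equal to $0$. After we do so and rename the others, the northwest $(t+m+1)\times(t+m'+1)$ corner of the generic matrix is
\[\begin{pmatrix}0&0&\mathbf y\\0&Z_{[m],[m']}&*\\ \mathbf x&*&*\end{pmatrix},\]
where $\mathbf x=(x_1,\ldots,x_t)$ is a row and $\mathbf y=(y_1,\ldots,y_t)^{\mathsf T}$ is a column. The minors from (b) now generate $K_0$. An $(r+1)$-minor of the first $t+r$ columns of this corner must use one of the first $t$ columns. Hence, the nonzero such minors are, up to sign, the products of a variable $x_k$ with an $r$-minor of $Z_{[m],[r]}$. The second condition in (c) is analogous. Writing $T=R[\mathbf x,\mathbf y]$ and
\[I=K_0T+(\mathbf x)K_1T+(\mathbf y)K_2T,\]
we conclude that $\pd(A)=t(t+m+m')+\pd_T(T/I)$.

Consider the chain of ideals
\[I\ \subseteq\ I'=I+(K_1\cap K_2)T\ \subseteq\ I+K_1T\ \subseteq\ (K_1+K_2)T\ \subseteq\ T.\]
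Separating terms by their degrees in $\mathbf x$ and in $\mathbf y$, we find that the successive quotients are
\[M,\qquad\frac{K_1}{K_1\cap K_2}[\mathbf y],\qquad\frac{K_1+K_2}{K_1}[\mathbf x],\qquad\frac{R}{K_1+K_2}[\mathbf x,\mathbf y],\]
where in each case the variables not displayed in brackets act as $0$. The first quotient has projective dimension $2t+\pd_RM$ over $T$. Since $R$ has $mm'$ variables, the other three have projective dimension at most $t+mm'<2t$, and hence so does $T/I'$. The exact sequence $0\to M\to T/I\to T/I'\to 0$ gives $\pd_T(T/I)=2t+\pd_RM$. By \cref{prop:M},
\[\pd(A)=t(t+m+m')+2t+\ell(u)+\pd\KK[\Ind(G)].\]
None of $A$, $t$, $m$, $m'$, and $u$ depends on $\KK$.
\end{proof}

Because $I\subseteq(K_1+K_2)T$, the codimension of $I$ is at most $mm'<2t$. This is why the varieties just constructed are never Cohen--Macaulay.

\subsection{Prescribing the Depth}
Nagel and Reiner showed that the suspension of any finite simplicial complex is homotopy equivalent to $\Ind(G_0)$ for some bipartite graph $G_0$ \cite[Proposition~6.2]{NR}. It follows that Betti numbers of bipartite edge ideals can depend on the characteristic; see also \cite{DK}. To make the depth detect this dependence, we duplicate vertices.

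\begin{proof}[Proof of \cref{thm:char}]
Choose an integer $h$ larger than every value of $d$. Let $\Lambda$ be a triangulated wedge of an $h$-sphere and, for each prime $p$ with $d(p)>0$, a Moore space whose reduced integral homology is $\mathbb Z/p$ in degree $h-d(p)$. Set $d(0)=0$, and let $p$ now denote the characteristic of $\KK$. The smallest $j$ with $\HH_j(\Lambda)\neq 0$ is $h-d(p)$.

Let $G_0$ be a bipartite graph with $\Ind(G_0)$ homotopy equivalent to the suspension of $\Lambda$. Form $G$ by replacing each vertex of $G_0$ with $h+2$ pairwise nonadjacent copies, where two copies are adjacent exactly when the original vertices are. Then $G$ is bipartite and has at least two edges. Under the projection $\Ind(G)\to\Ind(G_0)$, the preimage of each simplex is a simplex, so $\Ind(G)\simeq\Ind(G_0)$ by Quillen's lemma.

By \eqref{eq:Hochster}, the depth of $\KK[\Ind(G)]$ is the minimum of $|D|+j$ over the pairs $(j,D)$ such that $\HH_{j-1}(\lk_D(\Ind(G)))\neq 0$. The face $D=\varnothing$ contributes the value $h+2-d(p)$. If $D$ contains some but not all of the copies of a vertex, then its link is a cone. Every other nonempty face has size at least $h+2$. Thus, $\depth\KK[\Ind(G)]=h+2-d(p)$, and the matrix $A$ supplied by \cref{thm:graph} has the required property.

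For the converse, apply the universal coefficient theorem to the finitely many posets $\Psi(A)_{<w}$. It shows that $\BB(\Psi(A))$ depends only on the characteristic of $\KK$. It also shows that the set obtained in characteristic $p$ contains the one obtained in characteristic $0$, with equality for all but finitely many $p$. The claim now follows from \cref{thm:CM}.
\end{proof}

\end{document}
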